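\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sec}{\mathrm{Sec}}

\begin{document}
\title{\textbf{Splitting via infinity harmonic functions in dimension three and higher}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a non-constant infinity harmonic function growing at most linearly on one side, on a complete $3$-manifold with non-negative sectional curvature, is an affine function of a split line. The same holds in every dimension if the tangent cone at infinity of the non-Euclidean factor has a smooth cross-section, or a quotient of a smooth one. In that case a slightly superlinear growth is allowed. We also show that positive Ricci curvature does not suffice in dimension $3$.
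\end{abstract}

\section{Introduction}

Let $M^m$ be a complete, connected Riemannian manifold without boundary, and let $r$ be the distance from a fixed origin. This paper concerns the $\infty$-harmonic functions on $M$, that is, the viscosity solutions to
\[
\Delta_\infty u \doteq \nabla^2u(\nabla u,\nabla u)=0,
\]
which satisfy
\begin{equation}\label{lin}
\limsup_{r(q)\to\infty}\frac{u(q)}{r(q)}<\infty .
\end{equation}
Savin \cite{savin} proved that on $\R^2$ they are affine. Ara\'ujo, Magliaro, Mari and Pessoa \cite{ammp} showed that, if $\Sec\ge0$ and $u$ is non-constant, then $M$ splits off a line. For $m=2$ they also proved that $u$ is an affine function of the split variable. For $m\ge3$ they obtained this only under an extra bound on $u$ along a ray, and left the general case open, even for $\R^m$.

The Euclidean case was recently settled in a preprint by OpenAI \cite{oai}. It establishes interior $C^{1,\alpha}$ estimates in every dimension, which by scaling imply that entire solutions growing like $o(r^{1+\alpha})$ are affine. For the sharp regularity in the plane, see Xu \cite{xu}. To our knowledge, the question remained open on non-flat manifolds of dimension $m\ge3$. There are two obstacles. The proof in \cite{oai} compares the values of $u$ with their averages, so it relies on the linear structure of $\R^m$. Moreover, the blowdown of $M$ is singular, and $M$ may approach it at an arbitrarily slow rate.

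Our first result gives a complete answer in dimension $3$.

\begin{theorem}\label{teo_3}
Let $M^3$ be complete with $\Sec\ge0$, and let $u$ be a non-constant $\infty$-harmonic function satisfying \eqref{lin}. Then $M=\R\times N$, and $u(x,y)=ax+b$ for some constants $a,b$.
\end{theorem}

The curvature assumption cannot be relaxed. In Proposition \ref{prop_ric} we construct a $3$-manifold with $\Ric>0$ carrying a non-constant Lipschitz $\infty$-harmonic function. Together with the examples for $m\ge4$ in \cite[Prop.~3.4]{ammp}, this shows that $\Ric\ge0$ forces the splitting only for surfaces.

Theorem \ref{teo_3} is a case of a Liouville theorem which holds in every dimension and needs no curvature bound.

\begin{definition}
A metric cone $\CC$ is \emph{regular} if it is a point, or if it is the cone over a space $\Sigma$ with $\operatorname{diam}\Sigma<\pi$ which is the image under a submetry of a closed, connected Riemannian manifold $\tilde\Sigma$, possibly a point.
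\end{definition}

For instance, $\Sigma$ can be a manifold, or its quotient by a compact group of isometries. The bound on the diameter says that $\CC$ contains no lines.

\begin{theorem}\label{teo_main}
Let $k\ge0$ and let $\CC$ be a regular cone. There exist $\delta,\beta>0$, depending only on $k$ and $\CC$, with the following property. Let $N$ be a complete manifold such that $(w^{-1}N,o)$ is $\delta$-close to $\CC$ in the pointed Gromov--Hausdorff sense for all large $w$. Then every $\infty$-harmonic function on $\R^k\times N$ with $u_+=o(r^{1+\beta})$ is an affine function of the $\R^k$ factor alone.
\end{theorem}

Nothing is required of $N$ below the scale of its blowdowns. These may be collapsed, and no rate of convergence is assumed. Under $\Sec\ge0$ we deduce the following.

\begin{corollary}\label{cor_sec}
Let $M^m$ be complete with $\Sec\ge0$, and write $M=\R^k\times N$, where $N$ contains no lines. The conclusion of Theorem \ref{teo_3} holds in each of the following cases:
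\begin{itemize}
\item[$(i)$] the tangent cone at infinity of $N$ is regular, or is within $\delta(k,\CC)/2$ of a regular cone $\CC$;
\item[$(ii)$] that cone has dimension at most $2$, which is the case if $m=4$, $k \geq 1$ and $M$ does not have Euclidean volume growth;
\item[$(iii)$] $M$ is the base of a Riemannian submersion from $\R^n\times K$, with $K$ compact.
\end{itemize}
\end{corollary}

We do not settle the problem for all manifolds with $\Sec\ge0$. The first case left open is $\R\times N^3$ with Euclidean volume growth and a non-regular cone at infinity. Regularity is needed from Lemma \ref{lem_C1} onwards, where we work on the smooth cone over $\tilde\Sigma$.

We use the anisotropic blow-up and the limit equation of Evans and Savin \cite{evans_savin}. From \cite{oai} we take the Euclidean Liouville theorem for that equation, quoted below as Theorem \ref{teo_oai}. We also borrow from \cite{oai} the sheared affine fits, the selection of scales, the three-point comparison, and the idea of following an extremal configuration to a point of finite slope. The finite difference arguments go back to Armstrong and Smart \cite{as}. The main new ingredient is a Liouville theorem on $\R^l\times\CC$, Theorem \ref{teo_cone}. In its proof we maximize the derivative along $\CC$ and show that the maximum travels along a geodesic of $\CC$. As $\CC$ has no lines, the slope of the solution must then drop by a definite amount at each scale on the way to the vertex. A maximum principle forbids this.

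\section{Preliminaries}

\subsection*{Envelopes}

Let $X$ be a proper geodesic space, and let $|x|$ be the distance from a base point. Let $v\in C(\R\times X)$ satisfy $v(t,x)=o(|x|^2)$ locally uniformly in $t$. We set $Q^0v=Q_0v=v$ and
\[
Q^sv(t,x)=\max_{x'}\Big\{v(t+s,x')-\frac{\di(x,x')^2}{2s}\Big\},\quad
Q_sv(t,x)=\min_{x'}\Big\{v(t-s,x')+\frac{\di(x,x')^2}{2s}\Big\}.
\]
These are semigroups, and $Q^sQ_sv\le v\le Q_sQ^sv$. In the spirit of \cite{acjs}, we call $v$ a \emph{solution} if, at every point, $s\mapsto Q^sv$ is convex and $s\mapsto Q_sv$ is concave on $[0,\infty)$. The slopes
\[
F_s\doteq (Q^sv-v)/s,\qquad B_s\doteq(v-Q_sv)/s
\]
are then non-decreasing in $s$. Furthermore, $a=Q^\sigma v$ and $b=Q_\sigma v$ satisfy
\begin{equation}\label{AS}
Q^\sigma a+Q_\sigma a\ge2a,\qquad Q^\sigma b+Q_\sigma b\le 2b .
\end{equation}
Solutions are preserved by the time reversal $v\mapsto-v(-t,x)$. They are preserved by pull-back under submetries, which commutes with $Q^s$ and $Q_s$. They are also preserved by the $(\sigma,\lambda)$-\emph{rescaling}, which replaces $v$ with $v(\sigma t,x)/(\sigma\lambda)$ and $\di$ with $\di/(\sigma\sqrt\lambda)$.

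\begin{lemma}\label{lem_basic}
\begin{itemize}
\item[$(i)$] For a solution, $F_s$ and $B_s$ have the same limit $H\in[-\infty,\infty)$ as $s\to0$.
\item[$(ii)$] Where $X$ is a smooth manifold, a solution satisfies
\begin{equation}\label{pde}
\nabla^2v\big((1,\nabla_xv),(1,\nabla_xv)\big)=0
\end{equation}
in the viscosity sense. If $v$ is $C^1$ there, then $H=\partial_tv+|\nabla_xv|^2/2$.
\item[$(iii)$] If $u=o(r^2)$ is $\infty$-harmonic on $M$, then $v(t,x)=u(x)$ is a solution.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ If $P_s$ realizes $Q_sv(P)$, then $B_s(P)\le F_s(P_s)\le F_{s_0}(P_s)$ for $s\le s_0$. Since $P_s\to P$, we get $\lim B_s\le\lim F_s$. Time reversal gives the opposite inequality.

$(ii)$ Let $\phi$ touch $v$ from above at $P$, and put $H_\phi=\partial_t\phi+|\nabla_x\phi|^2/2$. Optimizers tend to $P$ as $s\to0$, so a Taylor expansion at $P$ gives $B_s\ge H_\phi+o(1)$ and
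\[
F_s\le H_\phi+\tfrac s2\nabla^2\phi\big((1,\nabla_x\phi),(1,\nabla_x\phi)\big)+o(s).
\]
By $(i)$, $F_s\ge H\ge H_\phi$, and the subsolution inequality follows. The other one is symmetric, and the formula for $H$ follows from the first order expansion.

$(iii)$ By comparison with cones on annuli \cite{ceg}, $u^\rho(x)\doteq\max_{\bar B_\rho(x)}u$ is convex in $\rho$. Hence $Q^sv=\sup_{w\ge0}\{u^{sw}-sw^2/2\}$ is convex in $s$. The argument for $Q_s$ is the same.
\end{proof}

\subsection*{Fits and compactness}

Let now $X=\R^l\times Y$, with points $x=(z,y)$ and base point $(0,o)$. The \emph{axis} is the set $\{y=o\}\subset\R\times X$, and $O$ is its origin. We say that $v$ is \emph{affine} if it is an affine function of $(t,z)$ alone. Given a point $P=(t_0,z_0)$ of the axis and a \emph{frame} $(p,h)\in\R^l\times\R$, define
\[
v^{P,p,h}(t,z,y)=v(t_0+t,z_0+z+pt,y)-v(P)-p\cdot z-\big(h+|p|^2/2\big)t .
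\]
A direct computation shows that this is again a solution, with slopes $F_s-h$ and $B_s-h$, and that changes of frame compose additively. We say that $(p,h)$ is a \emph{$\lambda$-fit at $(P,s)$} if
\[
|v^{P,p,h}(t,x)|\le\lambda s+|x|^2/s\qquad\text{for } |t|\le s,\ x\in X .
\]
The \emph{excess} $e(P,s)$ is the least such $\lambda$. Note that $s\,e(P,s)$ is non-decreasing in $s$, and that the $(\sigma,\lambda)$-rescaling turns $e(P,s)$ into $e(P,\sigma s)/\lambda$.

If $(p,h)$ and $(p',h')$ are $\lambda$-fits at $(P,s)$ and $(P,s')$, with $s\le s'\le2s$, then
\begin{equation}\label{consist}
|p-p'|\le C\sqrt\lambda,\qquad |h-h'|\le C\lambda .
\end{equation}
To see this, compare the two fits first on the slice $t=0$, and then at $t=s$, $z=0$ in the first frame. Suppose that $(0,0)$ is a $2$-fit at $(O,s)$ for some $s\in[1,2]$, and that $e(O,S)\le2S^{1/4}$ for dyadic $S\in[2,S_0]$. Summing \eqref{consist} gives
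\begin{equation}\label{growth}
|v(t,x)-v(O)|\le C\big(S^{5/4}+|x|^2/S\big)\qquad\text{for } |t|\le S,\ \ 1\le S\le S_0 .
\end{equation}

\begin{lemma}\label{lem_cpt}
Let $(Y_i,o_i)\to(Y,o)$. Let $w_i\in C(\R\times\R^l\times Y_i)$ vanish at $O$ and satisfy \eqref{growth} with a fixed $C$ and with $S_0\to\infty$. Assume that $Q^sw_i$ differs by $o(1)$ from a convex function of $s$, and $Q_sw_i$ from a concave one, uniformly for $(s,t,x)$ in bounded sets. Then a subsequence converges locally uniformly, together with its envelopes, to a solution $w$. Limits of $\lambda$-fits are $\lambda$-fits. If $w$ is affine, the excess of $w_i$ at $(O,1)$ tends to zero.
\end{lemma}

\begin{proof}
By \eqref{growth}, optimizers stay in bounded sets. Convexity gives, on bounded sets and for $s\le1$,
\[
w_i(t+s,x')\le w_i(t,x)+Cs+\di(x,x')^2/(2s)+o(1).
\]
Pass to a subsequence converging on a countable dense set, and let $w^*\ge w_*$ be its half-relaxed limits. Going through an intermediate point of the dense set, we get
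\begin{equation}\label{harn}
w^*(t+s,x')\le w_*(t,x)+Cs+\di(x,x')^2/(2s).
\end{equation}
Fix a point, say $(0,x)$, and put $\mu=w^*(0,x)$. For small $\tau$ let $g_i(s)=Q^sw_i(-\tau,x)$. By \eqref{harn}, $\liminf g_i(\tau/2)\ge\mu-C\tau$. By upper semicontinuity, $\limsup g_i(0)\le\mu+o_\tau(1)$. Since $g_i(2\tau)\ge4g_i(\tau/2)-3g_i(0)-o(1)$, there is $x_\tau$ with
\[
w^*(\tau,x_\tau)-\di(x,x_\tau)^2/(4\tau)\ge\mu-o_\tau(1).
\]
Hence $x_\tau\to x$, and upper semicontinuity forces $\di(x,x_\tau)^2/\tau\to0$. Now \eqref{harn} gives $\mu\le w_*(0,x)$, so the convergence is locally uniform. The remaining claims follow, since \eqref{growth} with $S$ large controls the region where $|x|$ is large.
\end{proof}

\section{Manifolds with $\Ric\ge0$}

\begin{proposition}\label{prop_ric}
There is a complete metric on $\R^3$ with $\Ric>0$ which carries a non-constant Lipschitz $\infty$-harmonic function.
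\end{proposition}

\begin{proof}
Let $N=\R^2$ with metric $g_N=\di r^2+\eta(r)^2\di\theta^2$, where
\[
\eta(0)=0,\qquad 2\eta'=1+(1+r^2)^{-1/8}.
\]
Then $\kappa\doteq r\eta'/\eta\in[\frac12,1]$, and the curvature of $N$ satisfies $K\ge\frac18(1+r^2)^{-9/8}$. On $\R\times N$ set
\[
g_0=\di t^2+g_N,\qquad \rho^2=1+t^2/2+r^2,\qquad \varphi=\eps\rho^{-1/4},\qquad g=e^{2\varphi}g_0 .
\]
With derivatives taken in $g_0$,
\[
\Ric_g=Kg_N-\nabla^2\varphi+\di\varphi^2-(\Delta\varphi+|\nabla\varphi|^2)g_0=Kg_N+O(\eps\rho^{-9/4}).
\]
Moreover,
\[
2\varphi_{tt}+\Delta_N\varphi=\tfrac\eps4\rho^{-9/4}\Big[-2-\kappa+\tfrac94(1-\rho^{-2})\Big]\le-\tfrac{\eps}{16}\rho^{-9/4}.
\]
For small $\eps$ we thus have
\[
\Ric_g(\partial_t,\partial_t)=-2\varphi_{tt}-\Delta_N\varphi-|\nabla_N\varphi|^2\ge\tfrac{\eps}{32}\rho^{-9/4},
\]
while $\Ric_g\ge\frac1{16}\rho^{-9/4}g_N$ on $TN$. The mixed terms are $O(\eps\rho^{-9/4})$, so $\Ric_g>0$ for small $\eps$.

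The function $t$ is $1$-Lipschitz for $g$, and $\Delta_\infty t=-e^{-4\varphi}\varphi_t>0$ on $\{t>0\}$. Let $u_R$ be the unique $\infty$-harmonic function on $\{\rho<R\}$ with boundary value $t$, see \cite{pssw}. It is $1$-Lipschitz, and it is odd in $t$ by uniqueness. At an interior maximum of $t-u_R$ in $\{t>0\}$, the function $t$ would be a lower test function for $u_R$, which is impossible. Hence $u_R\ge t$ on $\{t\ge0\}$. A subsequential limit as $R\to\infty$ is the desired function.
\end{proof}

\section{Products and manifolds with $\Sec\ge0$}

The proof of the next result is postponed to Section \ref{sec_cone}.

\begin{theorem}\label{teo_cone}
Let $\CC$ be a regular cone, based at its vertex, and let $v$ be a solution on $\R\times\R^l\times\CC$. If $e(P,s)$ is bounded for $P$ on the axis and $s\ge1$, then $v$ is affine.
\end{theorem}

We first turn it into a decay estimate. For later use we allow $\R^l$ to carry a metric $g$ whose matrix satisfies $\frac12I\le g\le2I$ and $|\partial g|\le1$. In that case, fits at $(t_0,z_0)$ refer to the inner product $g(z_0)$.

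\begin{proposition}\label{prop_decay}
Assume that Theorem \ref{teo_cone} holds for a given pair $(l,\CC)$. Then there are $\alpha,\delta,A>0$ with the following property. Let $X=(\R^l,g)\times Y$, where $(w^{-1}Y,o)$ is $\delta$-close to $\CC$ for all $w>w_0\ge0$. Let $v$ be continuous, with $|v|\le1+|x|^2$ for $|t|\le2$. Suppose that $Q^sv$ is convex and $Q_sv$ is concave in $s\in[0,\frac18]$ at all points with $|t|,|z|\le1$. Then
\[
e(P,s)\le As^\alpha
\]
for all $P=(t,z)$ with $|t|,|z|\le\frac12$ and all dyadic $s\le2^{-4}$ with $As^{2+\alpha}>w_0^2$.
\end{proposition}

\begin{proof}
We prove the estimate for $P$ in the larger set $D(s)=\{|t|,|z|\le\frac12+s^{1/4}\}$. Suppose that it fails for a sequence with $\alpha_i,\delta_i\to0$ and $A_i\to\infty$. Let $s_i$ be the largest dyadic scale at which it fails, say at $P_i=(t_i,z_i)\in D(s_i)$, and put $\lambda_i=A_is_i^{\alpha_i}$. The frame $(0,0)$ is always a $(5/s)$-fit. Hence $\lambda_i\le5/s_i$ and $s_i\to0$.

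Let $(p_i,h_i)$ be a $2\lambda_i$-fit at $(P_i,2s_i)$. Summing \eqref{consist} down from the scale $2^{-4}$ gives
\begin{equation}\label{pi}
|p_i|\le C\sqrt{A_i}\,|\log s_i|=C\sqrt{\lambda_i}\,s_i^{-\alpha_i/2}|\log s_i| .
\end{equation}
Choose linear coordinates in which $g(z_i)=I$, and let $w_i$ be the $(s_i,\lambda_i)$-rescaling of $v_i^{P_i,p_i,h_i}$. It satisfies \eqref{growth} with $S_0=2^{-4}/s_i$, and its excess at $(O,1)$ exceeds $1$. Since $s_i\sqrt{\lambda_i}>w_0$, the rescaled spaces $Y_i$ converge to $\CC$.

By \eqref{pi}, a bounded set in the new variables corresponds to points within $o(s_i^{1/3})$ of $P_i$. For times $O(s_i)$, the optimizers at these points move by $O(\sqrt{s_i})$. In this region $g=I+O(s_i^{1/3})$. After the change of variables, the cost defined by $g$ therefore differs from the product cost $\di^2/(2s)$ by at most
\[
Cs_i^{1/3}\big(\di^2/s+s|p_i|^2/\lambda_i\big)=o(1)\,(\di^2/s+s).
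\]
By \eqref{growth}, $\di^2/s$ is bounded at the optimizers of both costs. So Lemma \ref{lem_cpt} applies, and $w_i$ subconverges to a solution $w$ on $\R\times\R^l\times\CC$.

Bounded subsets of the new axis correspond to subsets of $D(2s_i)$. At each of their points, and for each dyadic $s\ge2$, the maximality of $s_i$ provides a fit with parameter $s^{\alpha_i}\to1$. Replacing the inner product at that point with $I$ changes the rescaled velocity by $O(s_i^{1/3}(1+|p_i|/\sqrt{\lambda_i}))=o(1)$. The rescaled frames are bounded, because $w_i$ is locally bounded. Hence $w$ has excess at most $1$ at all points of the axis and all dyadic scales $s\ge2$, and thus at most $2$ for all $s\ge1$. By assumption $w$ is affine. The excess of $w_i$ at $(O,1)$ then tends to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_main}]
Take $\alpha,\delta,A$ from Proposition \ref{prop_decay} with $l=k$, and set $\beta=\alpha/(2+\alpha)$. The function $W=\max_{\bar B_{4R}}u-u$ is non-negative on $B_{4R}$. Comparison with cones gives $W\le\frac32W(o)$ on $B_R$, so $|u|=o(r^{1+\beta})$. By Young's inequality,
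\[
|u|\le S\lambda_S+r^2/S,\qquad\text{where } 1\le\lambda_S=o(S^\alpha)\ \text{ as } S\to\infty .
\]
Let $w^{-1}N$ be $\delta$-close to $\CC$ for $w>R_0 \geq 1$. For dyadic $S$, apply Proposition \ref{prop_decay} to the $(S,\lambda_S)$-rescaling of the solution $v(t,x)=u(x)$. Setting $\eps=A\lambda_SS^{-\alpha}$, we obtain
\[
e(O,s)\le\eps s^\alpha\qquad\text{for dyadic } s\le S/16 \text{ with } \eps s^{2+\alpha}>R_0^2 .
\]
Choose the least dyadic $s$ satisfying the last inequality. As $S\to\infty$ we have $\eps\to0$, so $s\to\infty$, and $s\le S/16$ eventually. Moreover,
\[
s\,e(O,s)\le\eps s^{1+\alpha}\le CR_0^2/s\to0 .
\]
Since $s\,e(O,s)$ is non-decreasing, $e(O,s)=0$ for every $s$. By \eqref{consist}, the same frame $(p,h)$ works for all $s$. Letting $s\to\infty$ gives $u(z,y)=u(0,o)+p\cdot z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sec} and Theorem \ref{teo_3}]
The blowdown of $N$ is a unique metric cone, with non-negative curvature and dimension at most $\dim N$, see \cite{bgp}. It has no lines because $N$ has none, see \cite[Section 4]{ammp}. Case $(i)$ is then Theorem \ref{teo_main}.

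If the cone has dimension at most $2$, it is a point, or its cross-section is a point, a circle or an interval. An interval is a quotient of a circle, so the cone is regular. If the cone has the same dimension as $N$, the convergence of volumes \cite{bgp} shows that $M$ has Euclidean volume growth. This proves $(ii)$. By \cite[Thm.~3.1 and Lem.~4.1]{ammp}, the existence of $u$ forces $k\ge1$. Hence $\dim N\le2$ when $m=3$, which proves Theorem \ref{teo_3}.

In case $(iii)$, pull the solution $v(t,x)=u(x)$ back to $\R^n\times K$. The proof of Theorem \ref{teo_main}, with $\CC$ a point, shows that the pull-back is affine. Geodesics of $M$ lift to geodesics, so $\nabla u$ is parallel, and the conclusion follows.
\end{proof}

\section{On the Liouville property for cones}\label{sec_cone}

In this section we prove Theorem \ref{teo_cone}. Let $\VV$ be the set of solutions on $\R\times\R^l\times\CC$ with $e(P,s)\le1$ for all $P$ on the axis and \emph{all} $s>0$. It is invariant under changes of frame, time reversal and $(\sigma,1)$-rescalings. By Lemma \ref{lem_cpt}, the elements of $\VV$ which vanish at $O$ and admit $(0,0)$ as a $1$-fit at $(O,1)$ form a compact set.

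\begin{lemma}\label{lem_red}
Assume that every element of $\VV$ is affine, and let $v$ be as in Theorem \ref{teo_cone}. After a change of frame, there are $C$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{sublin}
|v^{P,0,0}(t,x)|\le C\big(s^{1-\gamma}+|x|^2/s\big)
\end{equation}
for all $P$ on the axis, $s\ge1$ and $|t|\le s$. In particular, $Q^\sigma v\le v\le Q_\sigma v$ for all $\sigma$.
\end{lemma}

\begin{proof}
Let $\mu(s)=\sup\{e(P,s'):P\text{ on the axis},\ s'\ge s\}$. We claim that $\mu(Ks)\le\mu(s)/2$ for some $K$ and all $s\ge1$. Otherwise, rescaling gives solutions with $e\le1$ at all scales above $1/K_i\to0$, and with $e(O,1)>1/2$. In suitable frames they subconverge to an element of $\VV$, which contradicts Lemma \ref{lem_cpt}.

Thus $\mu(s)\le Cs^{-\gamma}$. By \eqref{consist}, the optimal fits at $(P,s)$ converge as $s\to\infty$, with errors $Cs^{-\gamma/2}$ in $p$ and $Cs^{-\gamma}$ in $h$. The limit frame is determined by the blowdown of $v$ along the axis, so it does not depend on $P$. This gives \eqref{sublin}. Consequently $F_s,B_s\to0$ as $s\to\infty$ at every point, so $F_s,B_s\le0$.
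\end{proof}

\subsection*{The Euclidean case}

\begin{theorem}[{\cite[Liouville Theorem, Section 3]{oai}}]\label{teo_oai}
Let $l\ge1$, and let $v\in C(\R\times\R^l)$ be a viscosity solution to \eqref{pde}. Assume that there is $C_0$ such that, for every $P$ and every $R>0$, some frame $(p,h)$ satisfies $|v^{P,p,h}(t,z)|\le C_0R$ for $|t|,|z|\le R$. Then $v$ is affine.
\end{theorem}

\begin{lemma}\label{lem_eucl}
Theorem \ref{teo_cone} holds if $\CC$ is a point.
\end{lemma}

\begin{proof}
A solution depending only on $t$ is both convex and concave, so we can assume $l\ge1$. By Theorem \ref{teo_oai} and Lemma \ref{lem_red}, we can assume \eqref{sublin}. Then $|v(t,z+\zeta)-v(t,z)|\le C(1+|\zeta|)^{\gamma'}$ for some $\gamma'<1$, and $v$ is uniformly continuous by Lemma \ref{lem_cpt}.

Suppose that $v(t,z+\zeta)+v(t,z-\zeta)>2v(t,z)$ somewhere. Fix $\gamma''\in(\gamma',1)$, and put $\phi(\rho)=\eps\rho^{\gamma''}$, $a=Q^\sigma v$, $b=Q_\sigma v$ and
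\[
U=a(t,z+\zeta)+a(t,z-\zeta)-2b(t,z),\qquad \mu=\sup\{U-\phi(|\zeta|)\}.
\]
For a small fixed $\eps$, the number $\mu$ is bounded below by a positive constant as $\sigma\to0$. Since $a\le v\le b$, almost maximizing triples have $c\le|\zeta|\le C$, with $c>0$ and $C$ independent of $\sigma$.

We apply \eqref{AS} at the three points. In the forward step, the endpoints move to their maximizers and the middle point moves to the new midpoint. In the backward step, the middle point moves to its minimizer, by a vector $\bar\xi$, and the endpoints move by $\bar\xi\pm\xi$ with $\xi$ arbitrary. By the parallelogram law,
\[
2U\le2\mu+\sup_\xi\Big\{\phi(|\zeta+\xi|)-\frac{|\xi|^2}{\sigma}\Big\}+\inf_\xi\Big\{\phi(|\zeta+\xi|)+\frac{|\xi|^2}{\sigma}\Big\}.
\]
The right-hand side equals $2\mu+2\phi+\frac14\sigma^2\phi''\phi'^2+o(\sigma^2)$, evaluated at $|\zeta|$. As $\phi''<0$, this contradicts the definition of $\mu$ for small $\sigma$.

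By time reversal, second differences in $z$ cannot be negative either. So $v(t,\cdot)$ is affine and sublinear, hence constant, and $v$ is affine.
\end{proof}

\subsection*{Regularity away from the axis}

From now on, $\CC$ is not a point. The submetry $\tilde\Sigma\to\Sigma$ extends to a submetry $\tilde\CC\to\CC$ between the cones, which preserves the distance $r$ from the vertex. We identify solutions with their pull-backs to $\R\times\R^l\times\tilde\CC$, which is smooth away from the axis.

\begin{lemma}\label{lem_C1}
Solutions satisfying \eqref{growth} with $S_0=\infty$ and a fixed $C$ are equibounded in $C^{1,\beta}$, for some $\beta>0$, on compact sets disjoint from the axis, once $v(O)$ is subtracted.
\end{lemma}

\begin{proof}
Take a small coordinate ball of $\R^l\times\tilde\CC$, of radius $4r_0$, and perform a $(\sigma,r_0^2/\sigma^2)$-rescaling. For $\sigma$ small, the rescaled solution is at most $\eps(1+|x|^2)$ in absolute value, with $\eps$ small. The optimizers for $|x|\le1$ and $s\le\frac18$ then lie in $B_2$. We cut the solution off outside $B_3$ and extend the metric.

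By Lemma \ref{lem_eucl}, Proposition \ref{prop_decay} applies with $Y$ a point and $w_0=0$. It gives $e(P,s)\le As^\alpha$ at all nearby $P$, for all small dyadic $s$. By \eqref{consist}, the frames converge as $s\to0$, at the rate $s^{\alpha/2}$. Choosing $s\approx\rho^{2/(2+\alpha)}$, we find that $v$ differs from an affine function by at most $C\rho^{1+\beta}$ on $B_\rho(P)$, where $\beta=\alpha/(2+\alpha)$.
\end{proof}

Away from the axis we write
\[
p=\nabla_zv,\qquad q=\nabla_yv,\qquad \omega=r\,\partial_rv,\qquad L=\sup_{v\in\VV}\ \sup|q| .
\]
By scaling and compactness, $L$ is finite and is attained by some $v\in\VV$ at a point with $r=1$.

\subsection*{A maximum principle along geodesics}

Assume $L>0$. Given $v\in\VV$ and $b\ge0$, consider the set
\[
Z=\big\{r>0,\quad |q|=L,\quad \omega=L^2t,\quad r^2=b^2+L^2t^2\big\}.
\]
The last two identities are those satisfied by a geodesic of speed $L$ which passes at distance $b$ from the vertex at time $0$.

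\begin{lemma}\label{lem_max}
Let $\psi(t,z)$ be smooth. Suppose that $H-\psi$ has at $(t_0,z_0,y_0)\in Z$ a maximum among all points of $Z$ with $(t,z)$ near $(t_0,z_0)$. Then, at some point of $Z$ above $(t_0,z_0)$,
\begin{equation}\label{maxp}
\psi_{tt}+2p\cdot\nabla\psi_t+\nabla^2\psi(p,p)+|\nabla\psi|^2\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Adding $|t-t_0|^4+|z-z_0|^4$ to $\psi$, we can assume that all maximum points lie above $(t_0,z_0)$. Let $\mathcal D$ be the product of a small closed neighbourhood of $(t_0,z_0)$ and a closed annulus of $\tilde\CC$ around $\{r=r(y_0)\}$. Put $\varrho=r^2/2$ and
\[
I_1=\omega-L^2t,\qquad I_2=2\varrho-\omega^2/L^2-b^2,\qquad \chi(t,z,\varrho,\omega)=\psi+A(I_1^2+I_2^2).
\]
Given $\sigma,\Lambda>0$, set $\tau=(1+\Lambda)\sigma$. We maximize $v(t,z,y)-v(t-\sigma,z',y')-\phi$, where $(t,z,y)\in\mathcal D$, the point $(z',y')$ is within a small fixed distance of $(z,y)$, and
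\[
\phi=\frac{|z-z'|^2}{2\sigma}+\frac{\di(y,y')^2}{2\tau}+\sigma\,\chi\Big(t,z,\varrho(y),\frac{\varrho(y)-\varrho(y')}{\tau}\Big).
\]
The points $y,y'$ lie on the cone over a short geodesic of $\tilde\Sigma$. This cone is flat and totally geodesic, and the gradients of $\phi$ in $y$ and $y'$ are tangent to it. We therefore regard $y,y'$ as vectors in a plane, and write $z-z'=\sigma\pi$ and $y-y'=\tau\kappa$.

Since $v$ is locally Lipschitz, $\pi$ and $\kappa$ stay bounded at the maximum as $\sigma\to0$. Since $v$ is $C^1$, the maximized function divided by $\sigma$ converges to
\[
H+\tfrac\Lambda2|q|^2-\tfrac12|\pi-p|^2-\tfrac{1+\Lambda}2|\kappa-q|^2-\chi(t,z,\varrho,y\cdot\kappa).
\]
Recall that $|q|\le L$ everywhere. Let $\sigma\to0$, then $\Lambda\to\infty$, and finally $A\to\infty$. After the second limit we have $\pi=p$, $\kappa=q$ and $|q|=L$. After the third, the maximum points subconverge to a maximum point of $H-\psi$ on $Z$. In particular, they are eventually interior to $\mathcal D$.

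Free the second time variable $t'$ by means of the penalty $(t-t'-\sigma)^2/\eps$, and apply the theorem of sums \cite[Thm.~3.2]{cil} to \eqref{pde} in local coordinates. We test the matrix inequality on
\[
\xi=\big((1,\nabla_x\phi),(1,-\nabla_{x'}\phi)\big).
\]
Both times move with unit speed, so the penalty gives no contribution. Letting $\eps\to0$, we find a maximum point at which $\nabla^2\phi(\xi,\xi)\ge0$.

This quantity is the second derivative of $\phi$ when the points move along straight lines with velocities
\[
\dot z'=\pi,\quad \dot z-\dot z'=\sigma\nabla\psi,\quad \dot y'=\kappa+\frac{\chi_\omega\, y'}{1+\Lambda},\quad \dot y-\dot y'=\sigma(\chi_\varrho\, y+\chi_\omega\,\kappa).
\]
For fixed $A$ we thus have $\dot\kappa=O(1/\Lambda)$, and
\[
0\le\sigma^{-1}\nabla^2\phi(\xi,\xi)=|\nabla\psi|^2+(1+\Lambda)|\dot\kappa|^2+\ddot\chi .
\]
Here the last argument of $\chi$ is $\omega=\kappa\cdot(y+y')/2$. As $\sigma\to0$ and $\Lambda\to\infty$, the middle term vanishes, and in the limit
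\[
\dot z=p,\qquad \dot\varrho=\omega,\qquad \ddot\varrho=\dot\omega=L^2,\qquad \ddot\omega=0 .
\]
The first and second derivatives of $I_1$ and $I_2$ therefore vanish. We are left with \eqref{maxp}, and we conclude by letting $A\to\infty$.
\end{proof}

The next lemma adapts the linearity of blow-ups in \cite{ceg}. It is here that we use the absence of lines in $\CC$.

\begin{lemma}\label{lem_rigid}
If $v\in\VV$ and $F_s+B_s$ is independent of $s$ at some point of the axis, then $v$ is affine.
\end{lemma}

\begin{proof}
Both slopes are monotone, so both are constant and equal to $H$. After a change of frame, the point is $O$, $v(O)=0$ and $F_s(O)=B_s(O)=0$. Thus $v(s,x)\le|x|^2/(2s)$ for $s>0$. By \eqref{growth}, the maximizers for $Q^sv$ at any fixed point have norm $O(s^{9/8})$. It follows that $\limsup_{s\to\infty}F_s\le0$ at every point, and so
\begin{equation}\label{HJ}
v(t',x')\le v(t,x)+\frac{\di(x,x')^2}{2(t'-t)}\qquad\text{for } t'>t .
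\end{equation}
Let $x_s^\pm$ realize $Q^sv(O)$ and $Q_sv(O)$, so that $v(\pm s,x^\pm_s)=\pm|x^\pm_s|^2/(2s)$. By \eqref{HJ},
\[
\frac{|x_s^+|^2}{s}+\frac{|x_{s'}^-|^2}{s'}\le\frac{\di(x_s^+,x_{s'}^-)^2}{s+s'}\le\frac{(|x_s^+|+|x_{s'}^-|)^2}{s+s'}.
\]
Equality must hold throughout. Hence $|x_s^+|/s=|x_{s'}^-|/s'$, and the origin lies on a segment between the two points. Since $\operatorname{diam}\Sigma<\pi$, we deduce that $x_s^\pm=(\pm sp_0,o)$ for a fixed $p_0\in\R^l$. Comparing any point with $(\pm s,x_s^\pm)$ in \eqref{HJ} and letting $s\to\infty$, we get $v=p_0\cdot z-|p_0|^2t/2$.
\end{proof}

\begin{proposition}\label{prop_V}
Every element of $\VV$ is affine.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_eucl}, it suffices to show that $L=0$. Suppose that $L>0$, and take $v\in\VV$ with $|q|=L$ at a point with $r=1$. Translating and possibly reversing time, we can assume that this point lies in $Z$, for some $b\le1$, at a time $t_0\ge0$. Constants may depend on $L$, and we write $\langle z\rangle=(1+|z|^2)^{1/2}$.

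\smallskip
\emph{Step 1: logarithmic bounds.} Let $(\bar p,\bar h)$ be a $1$-fit at $((\bar t,\bar z),s)$. We call $K$-\emph{cell} of $(\bar t,\bar z)$ at scale $s$ the set
\[
\{|t-\bar t|\le Ks,\ \ |z-\bar z-\bar p(t-\bar t)|\le Ks\}.
\]
By compactness and Lemma \ref{lem_C1}, the following hold in the $K$-cell, with constants depending on $K$:
\begin{itemize}
\item[-] the $1$-fits at scale $s$ are within $C$ of $(\bar p,\bar h)$;
\item[-] $F_s$ and $B_s$ are within $C$ of $\bar h$ where $r\le Ks$;
\item[-] $(p,H)$ is within $C$ of $(\bar p,\bar h)$ where $r=s$.
\end{itemize}
Assume now that $(0,0)$ is a $1$-fit at $((\bar t,0),S)$. Using \eqref{consist}, we go up to the scale $S+|z|$ at $(\bar t,0)$, move to $(t,z)$, and come down again. For $|t-\bar t|\le KS$ and $0<r\le KS$, this gives
\begin{equation}\label{logs}
|p|+|H|\le C\log\Big(2+\frac{S+|z|}{r}\Big),\qquad |F_S|+|B_S|\le C\log\Big(2+\frac{|z|}{S}\Big).
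\end{equation}

\emph{Step 2: the set $Z$ extends forward.} Let $P\in Z$ have time $\bar t\ge0$ and radius $\bar r$. We claim that $Z$ contains a point with radius in $[2\bar r,3\bar r]$ which lies in the $K$-cell of $P$ at scale $\bar r$, for a fixed $K$.

Rescale so that $\bar r=1$. Choose the frame so that $z(P)=0$ and $(0,0)$ is a $1$-fit at scale $1$ below $P$. We maximize $H-\psi$ on the part of $Z$ where $-\frac1{2L}\le t-\bar t\le\frac2L$, with
\[
\psi=\eps\langle z\rangle-(t-\bar t)^2-\Lambda(t-\bar t).
\]
On this set $r\in[\frac12,3]$, and the maximum exists by \eqref{logs}. The left-hand side of \eqref{maxp} is at most $-2+\eps|p|^2/\langle z\rangle+\eps^2$, which is negative for a small fixed $\eps$. So the maximum is attained at an endpoint of the time interval. For a large fixed $\Lambda$, comparison with the value at $P$ excludes the left endpoint. At the right endpoint we have $r\in[2,3]$, and the same comparison gives $|z|\le K$.

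\smallskip
\emph{Step 3: the slope grows at each scale.} Let $P_0$ be \emph{any} point of $Z$ at time $t_0$, so that its radius is $1$. Step 2 gives points $P_n\in Z$ whose radii satisfy $r_{n+1}/r_n\in[2,3]$. The fits at consecutive points and scales differ by at most $C$. Since $\sum_{j\le n}(n-j+1)r_j\le Cr_n$, the point $P_0$ lies in the $K'$-cell of $P_n$ at scale $r_n$, for a fixed $K'$.

Put $G_s=(F_s+B_s)(P_0)$. There is a constant $K''$ such that
\[
G_{K''r_n}-G_{r_n/K''}\ge1/K''\qquad\text{whenever } r_n\ge K''.
\]
Otherwise, rescale by $r_n$ around $P_n$ and pass to a limit. We obtain an element of $\VV$ with $|q|=L$ at some point, and with $F_s+B_s$ constant at a point of the axis. This contradicts Lemma \ref{lem_rigid}. Summing over scales, we find $c>0$ and $C$, independent of $P_0$, such that
\begin{equation}\label{gain}
(F_T+B_T-2H)(P_0)\ge c\log T-C\qquad\text{for all } T\ge1 .
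\end{equation}

\emph{Step 4: the slope cannot drop backwards.} By Step 2, $Z$ contains points $P$ with arbitrarily large time $T$, and their radius is comparable to $T$. Choose the frame so that $z(P)=0$ and $(0,0)$ is a $1$-fit at $((T,0),T)$. Then $H(P)\ge-C$ by \eqref{logs}. We maximize $H-\psi$ on $Z\cap\{t_0\le t\le2T\}$, with
\[
\psi=\langle z/R\rangle-(t/T)^2+\Lambda t/T,\qquad R=T\log^2T .
\]
On this set $1\le r\le CT$, so \eqref{logs} gives $|p|\le C\log(T+|z|)$ and
\begin{equation}\label{up}
2H\le F_T+B_T\le C\log(2+|z|/T)\le\langle z/R\rangle+C_1\log\log T .
\end{equation}
Thus the maximum exists. For large $T$, the left-hand side of \eqref{maxp} is at most
\[
-\frac2{T^2}+\frac{|p|^2}{R^2\langle z/R\rangle}+\frac1{R^2}\le-\frac2{T^2}+\frac{C}{T^2\log^2T}<0 ,
\]
so the maximum is attained at $t=t_0$ or at $t=2T$.

Take $\Lambda=C_1\log\log T$. The value at $P$ is at least $-C-\Lambda$. By \eqref{up}, the values at $t=2T$ are at most $4-\frac32\Lambda$. Hence, for large $T$, the maximum is attained at a point $P_0$ with $t=t_0$, and there
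\[
H(P_0)\ge\langle z/R\rangle-C-\Lambda .
\]
Using \eqref{up} again, we get $(F_T+B_T-2H)(P_0)\le C\log\log T$. The left-hand side does not depend on the frame, so this contradicts \eqref{gain} for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_cone}]
By Proposition \ref{prop_V} and Lemma \ref{lem_red}, we can assume \eqref{sublin}. In view of Lemma \ref{lem_eucl}, it remains to show that $v$ does not depend on $y$.

The $(R,1)$-rescalings of $v$ around points of the axis tend to zero as $R\to\infty$, uniformly in the centre. By Lemma \ref{lem_C1}, $|q|\to0$ as $r\to\infty$, uniformly in $(t,z)$. Suppose that $v$ depends on $y$, and put $a=Q^\sigma v$ and $b=Q_\sigma v$. For $\tau$ large and $\sigma$ small,
\[
\mu\doteq\sup\Big\{a(t,z,y)-b(t,z,y')-\frac{\di(y,y')^2}{2\tau}\Big\}>0 .
\]
Since $a\le v\le b$ and $q$ decays, almost maximizing pairs $y,y'$ lie in a fixed bounded subset of $\CC$. Replacing $v$ with a limit of its translates in $(t,z)$, we can assume that $\mu$ is attained at some $(t,z,y,y')$. Then $d\doteq\di(y,y')>0$.

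Let $(z^+,y^+)$ realize $Q^\sigma a(t,z,y)$, and put $\ell=\di(y,y^+)$. Let $y''$ divide a segment from $y'$ to $y^+$ in the ratio $\sigma:\tau$. Using $(z^+,y'')$ as a competitor for $Q^\sigma b(t,z,y')$, we get
\begin{equation}\label{fwd}
Q^\sigma a(t,z,y)-Q^\sigma b(t,z,y')\le\mu+\frac{\di(y',y^+)^2}{2(\sigma+\tau)}-\frac{\ell^2}{2\sigma}\le\mu+\frac{d^2}{2\tau}.
\end{equation}
Symmetrically, $Q_\sigma a(t,z,y)-Q_\sigma b(t,z,y')\le\mu+d^2/(2\tau)$. By \eqref{AS}, the sum of the two left-hand sides is at least $2\mu+d^2/\tau$. So equality holds in \eqref{fwd}.

It follows that $\ell=\sigma d/\tau$, and that any given segment from $y'$ to $y$ extends to a segment ending at $y^+$. Taking $y''$ on this segment, $(y^+,y'')$ is again a maximizing pair, obtained by sliding $(y,y')$ forward by $\ell$. Iterating, we construct a bounded, unit speed, locally minimizing curve $[0,\infty)\to\CC$. Along such a curve in a cone, $r^2$ has second derivative equal to $2$, so the curve cannot be bounded. This contradiction completes the proof.
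\end{proof}

\end{document}
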